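# ABJ anomaly as a $U(1)$ symmetry and the spectrum of chiral charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Adler-Bell-Jackiw anomaly leaves a chiral $U(1)$ symmetry that shears the Haag duality violating classes of loop operators. Benedetti, Casini and Magán argued that this explains anomaly matching when the infrared contains a weakly coupled photon. We show that the shear gives quantitative constraints in every phase, without using a current, a Lagrangian or an infrared fixed point. In a symmetric vacuum, a correlator in the sector whose chiral charge equals the anomaly coefficient is bounded below by a power of the 't Hooft loop expectation value. This sector is therefore gapless unless smeared 't Hooft loops decay exponentially with their size. Two further results hold whenever thin 't Hooft loops have finite tension. In a symmetric vacuum, even a gapped one, chiral charge of size at least $\nu$ can be stored with energy $O(\nu^{3/4})$. There is also no equilibrium state at non zero chiral chemical potential, at any temperature. A solvable lattice model shows that the exponent $3/4$ is optimal.

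## 1 Introduction

This work concerns what the Adler-Bell-Jackiw (ABJ) anomaly [1] implies for the energy spectrum of a QFT. For a chiral current coupled to a dynamical abelian gauge field with minimal charge one, the anomaly reads

$$
\partial_\mu J_5^\mu=\frac{n}{32\pi^2}\,\epsilon^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}\,. \tag{1.1}
$$

Adler observed that correcting the chiral charge by the magnetic helicity gives a conserved, gauge invariant charge $Q$. Benedetti, Casini and Magán [2] showed that $Q$ generates an internal $U(1)$ symmetry with one unusual property. It moves the Haag duality violating (HDV) classes of loop operators, giving each 't Hooft loop (TL) an electric charge proportional to the rotation angle. The same action underlies the non invertible description of the symmetry [3].

From this property they obtained the quantization of $n$, the absence of a Noether current, and an argument for anomaly matching. The argument is that a weakly coupled photon keeps the classes alive in the infrared (IR), so the symmetry must act on some massless excitations. This leaves three questions.

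The first is whether the matching can be proven, and which states it forces to be massless. Recently, García-Valdecasas and Trailović [4] showed, assuming a conformal IR, that a massless pole in $\langle FF\rangle$ forces the chiral symmetry to break. This does not cover gapless vacua where the symmetry is unbroken. Massless QED, whose charge is screened logarithmically, is expected to be of this type.

The second question is what remains of the anomaly when there is no photon. There are weakly coupled Higgs models with an unbroken anomalous $U(1)$ and only massive particles [5, 6], and the matching argument says nothing about them.

The third is whether $Q$, like other conserved charges, admits a chemical potential.

We answer the three questions using the action of the symmetry on the classes.

- **I.** In a symmetric vacuum, let $M_j$ be the lowest energy at chiral charge $j$. Let $v_k(L)$ be the largest expectation value of a normalized TL of magnetic charge $k$, radius $L$ and thickness $L/4$. Then $M_{\pm nk^2}\le (832/L)\log\big(1/v_k(L)\big)$.
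- **II.** If thin TL have finite tension in a symmetric vacuum, then $\inf_{|j|\ge\nu}M_j=O(\nu^{3/4})$. The exponent cannot be lowered.
- **III.** A ground or thermal state for $H-\mu Q$ in which thin TL have finite tension must have $\mu=0$. This holds whether or not the symmetry is spontaneously broken.

Finite tension is an additional assumption, stated in section 4.1. It is not needed for I. The phenomena in II and III were known semiclassically in particular models. The new point is that they follow from the symmetry, at any coupling.

Section 2 derives the identity on which everything rests. Section 3 proves I and section 4 proves II and III. We then compare with previous literature and end with open problems.

## 2 Linked 't Hooft loops carry chiral charge

### 2.1 The anomaly as an exchange relation

We consider a QFT in $d=4$ described by its local algebras. By a ring we mean a solid torus in the slice $t=0$ with an oriented core. The algebra of operators that commute with all local operators spatially separated from a ring is generated by HDV classes, defined modulo the local operators of the ring [2, 7].

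For a compact $U(1)$ gauge field without monopoles, the classes form the group $\mathbb Z\times U(1)$. We label them by $(k,q)$, where $k\in\mathbb Z$ is the magnetic charge in Dirac units and $q\in\mathbb R/\mathbb Z$ is the electric charge. Any bounded operator in a class with $k\ne0$ will be called a TL, whatever its smearing or dressing. It belongs to the algebra of any ball containing the ring. Taking the adjoint reverses both labels, while translations and rotations preserve them.

We take two properties from [2] as the definition of a theory with an ABJ anomaly. First, let $a$ and $a'$ belong to classes $(k,q)$ and $(k',q')$ of disjoint rings $R$ and $R'$ with linking number $\ell$. Then

$$
a(t)\,a'=e^{2\pi i\,\ell\,(qk'-q'k)}\;a'\,a(t)\,,\qquad |t|<\mathrm{dist}(R,R')\,. \tag{2.1}
$$

Second, there is a group of internal automorphisms $\alpha_\lambda$, with $\lambda\equiv\lambda+2\pi$, that acts on the classes as

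$$
(k,q)\;\to\;\Big(k,\;q+\frac{n\,k\,\lambda}{2\pi}\Big)\,. \tag{2.2}
$$

Here $n$ is a non zero integer. In massless QED $n=2$ if $\lambda$ is the phase of the electron field.

Write $\gamma(a)=\alpha_\lambda(a)(t)$. The two properties combine into

$$
\gamma(a)\,a'=\chi\;e^{i\,n\,kk'\ell\,\lambda}\;a'\,\gamma(a)\,, \tag{2.3}
$$

where $\chi$ is the phase in (2.1), which depends neither on $t$ nor on $\lambda$.

### 2.2 Energy is additive and chiral charge is not

Let $T_1,\dots,T_r$ be unitary TL on rings at positive distance from each other, and take $t$ small. For any unitary define $c(T)=T^\dagger\gamma(T)$. Using (2.3) once as it stands and once at $t=\lambda=0$, the phase $\chi$ cancels:

$$
c(T_i)\,T_j=e^{i\,n\,k_ik_j\ell_{ij}\,\lambda}\;T_j\,c(T_i)\,,\qquad i\neq j\,.
$$

Now take $V=T_1\cdots T_r$ and write $\gamma(T_i)=T_i\,c(T_i)$ in $V^\dagger\gamma(V)$. Moving each $c(T_i)$ past the $T_j$ with $j>i$ gives

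$$
c(V)=e^{iN\lambda}\,c(T_1)\cdots c(T_r)\,,\qquad N=n\sum_{i<j}k_ik_j\ell_{ij}\,. \tag{2.4}
$$

So the link carries $N$ units of chiral charge that belong to none of its components. This is the operator form of the relation between helicity and linking [8].

Consider a state invariant under the flow obtained by setting $\lambda=-\mu t$ in $\gamma$. In its Hilbert space the state is a vector $\Omega$, and the flow is implemented by $e^{itK}$ with $K\Omega=0$. Formally $K=H-\mu Q$, but we do not need $H$ and $Q$ to exist separately. If $T\Omega$ is in the domain of $K$, the work needed to apply $T$ is

$$
E(T)=\langle T^\dagger K\,T\rangle\,.
$$

Suppose this domain condition holds for all the $T_i$, and abbreviate $c_i=c(T_i)$. We have

$$
(c_1\cdots c_r-1)\,\Omega=\sum_j c_1\cdots c_{j-1}\,(c_j-1)\,\Omega\,.
$$

As $t\to0$, each $c_j$ tends strongly to $1$, and $(c_j-1)\Omega/t\to i\,T_j^\dagger KT_j\Omega$. Hence (2.4) can be differentiated on $\Omega$. The vector $V\Omega$ is in the domain of $K$, and

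$$
E(V)=\sum_i E(T_i)-\mu\,N\,. \tag{2.5}
$$

This formula is exact. There is no interaction energy between the loops, because they are applied at spatial separation.

## 3 Anomaly matching

In this section $\Omega$ is a vacuum. The translations $U(x)=e^{i(Ht-\vec P\cdot\vec x)}$ leave it invariant and have their spectrum in the closed forward cone. We assume the chiral symmetry is unbroken, so that $\alpha_\lambda=\mathrm{Ad}\,e^{i\lambda Q}$ with $Q\Omega=0$. We call $\Pi_j$ the projector onto charge $j\in\mathbb Z$, and $M_j$ the bottom of the spectrum of $H$ in this sector.

The strategy is to link a TL with a translated copy of its own adjoint. The anomaly then constrains its two point function, and positivity relates this function to the expectation value.

### 3.1 A selection rule

Let $a$ be a product of TL on disjoint rings $R_i$, with $\|a\|\le1$, and let $R=\bigcup_i R_i$. Choose a spatial vector $\vec x_0$ of length $D$ such that $R+\vec x_0$ is at distance at least $h>0$ from $R$. Necessarily $h\le D$. Define

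$$
N=n\sum_{i,j}k_ik_j\;\ell(R_i+\vec x_0,\,R_j)\,. \tag{3.1}
$$

A single ring can give $N\ne0$. For example, the curve $(\sin2\theta,\sin\theta,\cos\theta)$ links once with its translate by $(0,0,1)$.

For $x=(t,\vec x)$ put $\rho(x)=h-|t|-|\vec x-\vec x_0|$. When $\rho(x)>0$, we can apply (2.3) to each pair of factors of $\alpha_\lambda(a)(x)$ and $a^\dagger$. This gives

$$
a^\dagger\,\alpha_\lambda(a)(x)=\chi'\,e^{iN\lambda}\,\alpha_\lambda(a)(x)\,a^\dagger\,,
$$

with a constant phase $\chi'$. Taking the expectation value,

$$
\langle a^\dagger\, e^{i\lambda Q}\,U(x)\,a\rangle=\chi'\,\langle a\; e^{i\lambda(N-Q)}\,U(-x)\,a^\dagger\rangle\,.
$$

Averaging over $\lambda$, we obtain

$$
f(x)\equiv\langle a^\dagger\,\Pi_0\,U(x)\,a\rangle=\chi'\,\langle a\;\Pi_N\,U(-x)\,a^\dagger\rangle\,,\qquad \rho(x)>0\,. \tag{3.2}
$$

The intermediate states on the left are neutral, and include the vacuum and any photons. Those on the right have chiral charge exactly $N$.

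### 3.2 A lower bound on the charged correlator

We want to bound the Euclidean correlator in the charged sector,

$$
C(\tau)=\langle a\;\Pi_N\,e^{-\tau H}\,a^\dagger\rangle\le 1\,,\qquad\tau>0\,.
$$

This takes two applications of the maximum principle. If $C(\tau)=0$, it should be replaced below by an arbitrarily small positive number.

The first step adapts Fredenhagen's proof of the cluster theorem [9]. Fix $x$ with $\rho=\rho(x)>0$, and replace $t$ by $t+z$ in (3.2). The left hand side is analytic for $\mathrm{Im}\,z>0$ and the right hand side for $\mathrm{Im}\,z<0$. They are continuous up to the real axis and agree on $-\rho<z<\rho$. Together they define a function $G(z)$, analytic in the plane cut along the real half lines $|z|\ge\rho$. It satisfies $|G|\le1$ everywhere, and $|G|\le C(\tau)$ on the line $\mathrm{Im}\,z=-\tau$.

On the cut plane consider the harmonic function

$$
u(z)=\mathrm{Re}\sqrt{\rho^2-z^2}-\mathrm{Im}\,z\,.
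$$

It vanishes on the cuts, and $u(0)=\rho$. From $2(\mathrm{Re}\sqrt{\zeta})^2=|\zeta|+\mathrm{Re}\,\zeta$ one finds

$$
|\mathrm{Im}\,z|\le\mathrm{Re}\sqrt{\rho^2-z^2}\le\rho+|\mathrm{Im}\,z|\,.
$$

Hence $0\le u\le\rho+2\tau$ for $\mathrm{Im}\,z\ge-\tau$. The function

$$
\log|G(z)|-\frac{u(z)}{\rho+2\tau}\,\log C(\tau)
$$

is then subharmonic and bounded above in the cut half plane $\mathrm{Im}\,z>-\tau$, and non positive on its boundary. By the Phragmén-Lindelöf principle it is non positive at $z=0$. Since $\rho\le h$ and $\log C\le0$,

$$
\log|f(x)|\le\frac{\rho(x)}{h+2\tau}\,\log C(\tau)\,. \tag{3.3}
$$

The second step carries this bound from the linked configuration to one where $f$ is positive. Consider the complex curve

$$
x(\zeta)=\big(D\sinh\zeta,\;\vec x_0\cosh\zeta\big)\,,\qquad 0\le\mathrm{Im}\,\zeta\le\pi\,.
$$

For $\zeta=\eta+i\varphi$ its imaginary part is $\sin\varphi\,(D\cosh\eta,\ \vec x_0\sinh\eta)$, which lies in the closed forward cone. By the spectrum condition, $F(\zeta)=f(x(\zeta))$ is analytic in the strip, continuous on its closure, and bounded by one. At the center of the strip,

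$$
F(i\pi/2)=\langle a^\dagger\,\Pi_0\,e^{-DH}a\rangle\ge|\langle a\rangle|^2\,,
$$

because the vacuum is one of the intermediate states.

The two edges of the strip carry the same modulus, since $x(\eta+i\pi)=-x(\eta)$ and $f(-x)=\overline{f(x)}$. The Poisson kernel for the center is $1/(2\pi\cosh\eta)$ on each edge. Subharmonicity of $\log|F|$ then gives

$$
2\log|\langle a\rangle|\le\int_{-\infty}^{\infty}\frac{d\eta}{\pi\cosh\eta}\,\log|F(\eta)|\,. \tag{3.4}
$$

For real $\eta$ we have $\rho(x(\eta))=h-D(e^{|\eta|}-1)$. We use (3.3) where this is positive, and $|F|\le1$ elsewhere. With $y=D(e^\eta-1)$ and $1/\cosh\eta\ge e^{-\eta}$ for $\eta\ge0$,

$$
\int_{\rho>0}\frac{\rho\;d\eta}{\pi\cosh\eta}\ge\frac2\pi\int_0^h\frac{(h-y)\,D}{(D+y)^2}\,dy=\frac2\pi\Big[h-D\log\Big(1+\frac hD\Big)\Big]\ge\frac{h^2}{2\pi D}\,.
$$

The last step uses $x-\log(1+x)\ge x^2/4$ for $0\le x\le1$. Inserting this in (3.4), we arrive at

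$$
\langle a\;\Pi_N\,e^{-\tau H}\,a^\dagger\rangle\;\ge\;|\langle a\rangle|^{\,4\pi D\,(h+2\tau)/h^2}\,. \tag{3.5}
$$

This holds for every $\tau>0$ and involves no assumption on the phase beyond the invariance of the vacuum.

### 3.3 Round loops and massless states

A planar ring never links with its translates, but it can link with a translate of its mirror image. To exploit this we use the Bisognano-Wichmann property, which holds for theories generated by Wightman fields [10]. It states that the modular conjugation $J$ of the wedge $x^1>|t|$ acts on the local algebras as the reflection $(t,x^1)\to(-t,-x^1)$.

Let $a$ be a TL with $\|a\|\le1$ and magnetic charge $k$, in the ring formed by the points within $L/4$ of a circle of radius $L$. By a rigid motion we put its center at $(2L,0,0)$ and its normal along $(1,1,0)$. Then $a$ belongs to the wedge algebra, and $\bar a=JaJ$ is localized in the mirror ring.

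The classes are defined by the local algebras and their commutants, so $J$ induces an isomorphism between the class groups of the two rings. Any automorphism of $\mathbb Z\times U(1)$ preserves the subgroup $U(1)$ of divisible elements. Therefore $\bar a$ has magnetic charge $\pm k$. If $\Delta$ is the modular operator of the wedge, the product $X=a\bar a$ satisfies

$$
\langle X\rangle=\langle a\,\Delta^{1/2}a^\dagger\rangle\ge|\langle a\rangle|^2\,, \tag{3.6}
$$

since $\Delta$ is positive and $\Delta\Omega=\Omega$.

The two rings lie in perpendicular planes, both parallel to the $x^3$ axis. Take $\vec x_0=(-4L,0,\pm L)$. The translated first ring and the untranslated mirror ring form a Hopf link whose cores are at distance $L$. The two choices of sign give opposite linking numbers. In the other three pairs of (3.1) the centers are at least $\sqrt{17}\,L$ apart, so these pairs are unlinked.

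We can then apply (3.5) to $X$, with $D=\sqrt{17}\,L$, $h=L/2$ and $N=\pm nk^2$. Together with (3.6) this gives our first result.

- **Result I.** In a symmetric vacuum, for either sign and all $\tau>0$,

$$
\langle X\,\Pi_{\pm nk^2}\,e^{-\tau H}X^\dagger\rangle\ge|\langle a\rangle|^{\,c_0\,(1+4\tau/L)}\,,\qquad c_0=16\pi\sqrt{17}<208\,. \tag{3.7}
$$

The left hand side is at most $e^{-\tau M_{\pm nk^2}}$. Let $v_k(L)$ be the supremum of $|\langle a\rangle|$ over all such $a$, with any electric charge. Sending $\tau\to\infty$, we get

$$
M_{\pm nk^2}\le\frac{4c_0}{L}\,\log\frac1{v_k(L)}\qquad\text{for every }L\,. \tag{3.8}
$$

This is anomaly matching in quantitative form. If $\log v_k(L)=o(L)$ along some sequence of growing loops, the sectors of chiral charge $\pm nk^2$ are gapless. For $k=1$ this is the charge of the 't Hooft vertex, which in QED is the chiral fermion bilinear. Photons are neutral and cannot account for these states.

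The condition on $v_k$ is weak. The thickness of the loop grows with its radius, so for the free Maxwell field $v_k$ is independent of $L$. With a running coupling one expects $\log(1/v_k)\sim k^2/e^2(L)$, which grows only logarithmically.

The result also sharpens the quantization of the anomaly. Under the same condition, if all states below some positive energy have chiral charge divisible by $g$, then $g$ must divide $nk^2$.

## 4 Consequences that hold in every phase

In a Higgs phase the TL decay quickly, and (3.8) allows a gap. We now show that the anomaly still constrains the theory. This section uses only (2.3), and does not need Lorentz invariance.

### 4.1 Finite tension and tightly packed links

By an equilibrium state we mean a ground state, $K\ge0$, or a KMS state at inverse temperature $\beta<\infty$, for the flow of section 2.2. Such states are passive [11], meaning that

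$$
E(V)\ge0 \tag{4.1}
$$

for every local unitary $V$ with $V\Omega$ in the domain of $K$. For a ground state this is immediate. For a KMS state, $e^{-\beta K}$ is the modular operator, so $\|e^{-\beta K/2}V\Omega\|=\|V^\dagger\Omega\|=1$. Jensen's inequality then gives (4.1).

We say that the state has **finite tension** if there are constants $\varepsilon$ and $\sigma$ with the following property. For every circle $\Gamma$ of radius at least $12\varepsilon$, parallel to a coordinate plane, the ring of points within $\varepsilon$ of $\Gamma$ contains a unitary TL with $k=1$ such that $T\Omega$ and $T^\dagger\Omega$ are in the domain of $K$ and

$$
E(T)+E(T^\dagger)\le\sigma\;\mathrm{length}(\Gamma)\,. \tag{4.2}
$$

This expresses that inserting a thin flux tube disturbs the state only along the tube. We use the sum because terms odd in the flux, such as the coupling to a background magnetic field through the enclosed area, cancel in it. In equilibrium, (4.1) implies that each of the two terms obeys the bound separately.

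We now pack many such loops together, using a construction familiar from the ropelength of links [12]. Fix an integer $s\ge1$ and put $L=12\varepsilon s$. The first bundle consists of the $s^2$ circles centered on the $x^3$ axis with radius $L+3\varepsilon i$ and height $3\varepsilon j$, where $0\le i,j<s$. The second bundle is its image under the rigid motion $(x^1,x^2,x^3)\to(x^1+L,-x^3,x^2)$.

The two circles with $i=j=0$ form a Hopf link and are at distance $L$ from each other. Every ring in a bundle stays within $3\sqrt2\,\varepsilon(s-1)+\varepsilon<L/2$ of the corresponding circle. Hence all the rings are at positive distance from each other. Rings in the same bundle are unlinked, and each ring of one bundle links once with each ring of the other. Each circle has length at most $30\pi\varepsilon s$.

Let $A$ and $B$ be the products of the TL in the two bundles, with a common orientation in each bundle. Replacing every $T$ by $T^\dagger$ in $B$ reverses the sign of $N$. For the link $AB$ we therefore have

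$$
N=\pm\,n\,s^4\,,\qquad\sum_iE(T_i)\le60\pi\,\sigma\varepsilon\,s^3\,, \tag{4.3}
$$

with the sign at our disposal. The cost grows like the volume of the link, while the charge grows faster.

### 4.2 Energy at large chiral charge

Take a symmetric vacuum and $\mu=0$, so that $K=H$. Define

$$
\bar M(\nu)=\inf_{|j|\ge\nu}M_j\,.
$$

Put $E=E(A)+E(B)$. By (2.5), $E(AB)=E$ as well.

Set $t=0$ and $\lambda=\pi/N$ in (2.4), which gives $c(AB)=-c(A)\,c(B)$. For any unitary $V$ write

$$
\delta(V)=\|(c(V)-1)\,\Omega\|=\|(e^{i\lambda Q}-1)\,V\Omega\|\,.
$$

The vector $c(A)c(B)\Omega$ is within $\delta(A)+\delta(B)$ of $\Omega$, and within $\delta(AB)$ of $-\Omega$. Therefore

$$
2\le\delta(A)+\delta(B)+\delta(AB)\,. \tag{4.4}
$$

As in the Lieb-Schultz-Mattis argument [13], at least one of the three trial states must be appreciably charged.

To quantify this, split the spectrum of $Q$ at $|Q|=|N|/7$, and abbreviate $\bar M=\bar M(|N|/7)$. We may assume $\bar M>0$. Below the splitting point, $|e^{i\lambda Q}-1|\le\pi/7$. The probability of being at or above it in the state $V\Omega$ is at most $E(V)/\bar M$. Hence

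$$
\delta(V)^2\le\frac{\pi^2}{49}+\frac{4\,E(V)}{\bar M}\,.
$$

Squaring (4.4) and using the Cauchy-Schwarz inequality gives $4\le9\pi^2/49+24E/\bar M$. Since $9\pi^2/49<2$,

$$
\bar M(|N|/7)\le12\,E\,. \tag{4.5}
$$

We now insert (4.3), choosing the smallest $s$ with $|n|s^4\ge7\nu$.

- **Result II.** In a symmetric vacuum with finite tension, for every $\nu>0$,

$$
\bar M(\nu)\le720\pi\,\sigma\varepsilon\,\Big\lceil\big(7\nu/|n|\big)^{1/4}\Big\rceil^{3}\,. \tag{4.6}
$$

For $s=1$ this bounds the gap to charged states by $720\pi\sigma\varepsilon$. If $\sigma\varepsilon$ can be made arbitrarily small, we get a second derivation of gaplessness. This is expected in a Coulomb phase, where $\sigma\sim1/(e^2\varepsilon^2)$.

For large $\nu$ the result shows that no inequality $H\ge m|Q|$ with $m>0$ can hold. Suppose the theory is gapped and its Hilbert space is spanned by scattering states. If the charge to mass ratios of its stable particles were bounded, such an inequality would follow by adding energies and charges. The theory must therefore contain infinitely many species of stable particles, with unbounded charge to mass ratio.

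### 4.3 Absence of a chiral chemical potential

Now take an equilibrium state at chemical potential $\mu$. We do not assume that it is homogeneous, or invariant under $\alpha_\lambda$. Choose the sign in (4.3) so that $\mu N\ge0$. Combining (2.5) with passivity,

$$
0\le E(AB)\le60\pi\,\sigma\varepsilon\,s^3-|\mu\,n|\,s^4\,. \tag{4.7}
$$

This must hold for arbitrarily large $s$, which gives our last result.

- **Result III.** An equilibrium state with finite tension has $\mu=0$, at zero or positive temperature.

Without assuming finite tension, the same computation shows that one of the $2s^2$ loops must cost at least $|\mu n|s^2/2$. So it is enough to assume that the work to insert a thin loop grows more slowly than the area it encloses. The result does not exclude metastable states at small $\mu$, since the link that extracts work from them has size of order $\sigma\varepsilon^2/|\mu n|$.

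### 4.4 A solvable model

We end with a gapped model that satisfies the assumptions of this section exactly and saturates the exponent in (4.6). Its charge is the lattice helicity used in recent constructions of chiral symmetry [14].

Let $w$ be a finitely supported integer field on the links of $\mathbb Z^3$, and $b=dw$ its flux through the plaquettes. The Hilbert space has an orthonormal basis labeled by the configurations $b$. With $\kappa>0$, set

$$
H=\kappa\sum_pb_p^2\,,\qquad Q=\sum w\cup b\,, \tag{4.8}
$$

where $\cup$ is the cup product. The charge is an integer. It depends only on $b$, because $\sum d\phi\cup b=0$ for any $\phi$. The ground state $b=0$ is unique, neutral and gapped.

The local algebras are generated by functions of $b$ and the shifts $T_\xi:w\to w+\xi$. If $\xi$ is dual to a surface bounded by a loop $\Gamma$ of the dual lattice, $T_\xi$ is a TL that adds unit flux along $\Gamma$. Summing by parts,

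$$
\gamma(T_\xi)=T_\xi\,\exp\Big[\,i\kappa t\sum\big(2\,b\,d\xi+(d\xi)^2\big)+i\lambda\sum\big(\xi\cup b+b\cup\xi+\xi\cup d\xi\big)\Big]\,. \tag{4.9}
$$

This shows that $Q$ generates automorphisms of the local algebras. A second TL shifts $b$ by $d\xi'$ in the exponent. For loops a few lattice spacings apart, $\sum d\xi\,d\xi'=0$, while $\sum\xi\cup d\xi'$ and $\sum d\xi'\cup\xi$ both equal the linking number. We recover (2.3) with $n=2$.

For a loop in a coordinate plane, $\xi$ can be chosen with a single component, and then $\xi\cup d\xi=0$. The terms linear in $b$ cancel between $T_\xi$ and $T_\xi^\dagger$, leaving

$$
E(T_\xi)+E(T_\xi^\dagger)=2\kappa\;\mathrm{length}(\Gamma)\,.
$$

This holds for any $\mu$, in any invariant state where $b$ has finite second moments. Approximating circles by lattice loops, we get finite tension with $\varepsilon$ equal to a few lattice spacings. Results II and III then apply.

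For the opposite bound, we compute $Q$ in the Coulomb gauge $w'=d^\dagger(\mathcal G*b)$, where $\mathcal G$ is the lattice Green function. We have $dw'=b$ because $db=0$. The first differences of $\mathcal G$ decay as the inverse square of the distance [15]. Write $\mathcal E=\sum b_p^2$. Since $b$ is an integer, $\sum|b_p|\le\mathcal E$. Separating the pairs of plaquettes closer and farther than $r\ge1$,

$$
|Q|\le C\sum_{p,p'}\frac{|b_p|\,|b_{p'}|}{(1+|p-p'|)^2}\le C'\Big(r\,\mathcal E+\frac{\mathcal E^2}{r^2}\Big)\,.
$$

Choosing $r=\mathcal E^{1/3}$ gives $|Q|\le2C'\mathcal E^{4/3}$. Hence $\bar M(\nu)\ge c\,\kappa\,\nu^{3/4}$ for some $c>0$, and the exponent in Result II is optimal under its assumptions.

## 5 Comparison and discussion of previous literature

The starting point (2.1), (2.2) is due to [2], as is the idea that anomaly matching should follow from it. Result I replaces the assumption of a weakly coupled IR photon by a condition on an expectation value. It also identifies the charge of the massless states and bounds their weight. Results II and III cover gapped phases and thermal states, where that matching argument does not apply. Unlike the classic matching of 't Hooft anomalies [16], none of the derivations uses a current correlator.

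The closest recent work is [4]. For gapless vacua it assumes a conformal IR and a photon pole, and concludes that the symmetry is broken, with a Goldstone boson coupled to $F\wedge F$. A Goldstone theorem for the broken case was given in [17]. Result I treats the complementary case of an unbroken symmetry, and needs neither a fixed point nor a pole.

Ref. [4] also shows that the TL has no expectation value in a fully gapped symmetric vacuum. This continues a line of arguments on gapped phases that goes back to 't Hooft [18]. Eq. (3.8) needs a gap in only one charge sector, allows arbitrary neutral massless particles, and gives an explicit decay rate.

The law $\nu^{3/4}$ was found by Rubakov and Tavkhelidze in a weakly coupled chiral Higgs model, by a variational estimate with classical bosonic fields [5]. Schmid and Shaposhnikov gave a corresponding classical lower bound, and found the smaller exponent $2/3$ for a degenerate potential [6]. The lower bound of section 4.4 is a lattice analogue of theirs and of the Vakulenko-Kapitanskii bound [19]. Result II shows that the upper bound, and with it the existence of a tower of stable charged objects, does not depend on the model or on weak coupling.

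The instability of matter with a chiral imbalance is well known in perturbation theory and kinetic theory [20]. Yamamoto and Yokokura related it to linking numbers and non invertible symmetries through a linear analysis of effective actions [21]. Result III does not expand around any background. It excludes every equilibrium state with finite tension, including inhomogeneous and strongly coupled states that might otherwise have been the end point of the instability at fixed $\mu$.

## 6 Discussion

The action of the chiral symmetry on the HDV classes implies that linked 't Hooft loops carry a chiral charge fixed by their linking number, at no extra cost in energy. When large loops are cheap, this produces massless states with the charge of the 't Hooft vertex. When they have a tension, it still makes large charges cheap and rules out a chemical potential. Sections 3.1, 3.2 and 4 use the anomaly only through (2.3), so they extend to several photons, with $n$ an integer matrix.

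Several questions remain open. We have taken (2.1) and (2.2) as the definition of the anomaly, and have not constructed an interacting continuum theory that obeys them. We verified finite tension only in the lattice model, and it would be desirable to derive it from the split property and a phase space condition. Result I does not decide whether the gapless charged states are particles. Finally, a gap in the charged sector gave us a decay of the TL exponential in its radius, while an area law is expected. Proving the latter would bound the vortex tension directly in terms of the chiral gap.

## References

[1] S. L. Adler, Phys. Rev. 177 (1969) 2426; J. S. Bell and R. Jackiw, Nuovo Cim. A 60 (1969) 47.

[2] V. Benedetti, H. Casini and J. M. Magán, "ABJ anomaly as a $U(1)$ symmetry and Noether's theorem," arXiv:2309.03264.

[3] Y. Choi, H. T. Lam and S.-H. Shao, arXiv:2205.05086; C. Córdova and K. Ohmori, arXiv:2205.06243. See also D. Harlow and H. Ooguri, arXiv:1810.05338.

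[4] E. García-Valdecasas and K. Trailović, "Constraints on spontaneous symmetry breaking patterns with non-invertible symmetries," arXiv:2612.39100.

[5] V. A. Rubakov and A. N. Tavkhelidze, Phys. Lett. B 165 (1985) 109.

[6] M. Schmid and M. Shaposhnikov, "Anomalous Abelian solitons," arXiv:hep-th/0702101.

[7] H. Casini, M. Huerta, J. M. Magán and D. Pontello, "Entropic order parameters for the phases of QFT," arXiv:2008.11748.

[8] H. K. Moffatt, J. Fluid Mech. 35 (1969) 117.

[9] K. Fredenhagen, "A remark on the cluster theorem," Commun. Math. Phys. 97 (1985) 461.

[10] J. J. Bisognano and E. H. Wichmann, J. Math. Phys. 16 (1975) 985; 17 (1976) 303.

[11] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. 58 (1978) 273.

[12] J. Cantarella, R. B. Kusner and J. M. Sullivan, Nature 392 (1998) 237.

[13] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. 16 (1961) 407.

[14] Z. Lu, S. Seifnashri and S.-H. Shao, arXiv:2604.06307; L. Fidkowski, C. Xu and C. Zhang, arXiv:2510.17969; R. Thorngren, J. Preskill and L. Fidkowski, arXiv:2601.04304.

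[15] G. F. Lawler, *Intersections of Random Walks*, Birkhäuser (1991), section 1.5.

[16] G. 't Hooft, NATO Sci. Ser. B 59 (1980) 135; S. Coleman and B. Grossman, Nucl. Phys. B 203 (1982) 205.

[17] I. García Etxebarria and N. Iqbal, arXiv:2211.09570.

[18] G. 't Hooft, Nucl. Phys. B 138 (1978) 1; A. Apte, C. Córdova and H. T. Lam, arXiv:2212.14605.

[19] A. F. Vakulenko and L. V. Kapitanskii, Sov. Phys. Dokl. 24 (1979) 433.

[20] A. N. Redlich and L. C. R. Wijewardhana, Phys. Rev. Lett. 54 (1985) 970; M. Joyce and M. Shaposhnikov, Phys. Rev. Lett. 79 (1997) 1193; Y. Akamatsu and N. Yamamoto, arXiv:1302.2125.

[21] N. Yamamoto and R. Yokokura, "Generalized chiral instabilities, linking numbers, and non-invertible symmetries," arXiv:2305.01234.
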